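\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
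\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Complete intersections generated by Frobenius]{Complete intersections whose derived category is generated by Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Frobenius pushforwards, $F$-thickness, derived categories, complete intersections.}
\subjclass[2020]{14G17, 14F08, 14J45, 13A35}

\begin{abstract}
A variety in characteristic $p>0$ is called $F$-thick if some Frobenius pushforward of its structure sheaf generates its bounded derived category. We prove that every smooth complete intersection of degrees less than $p$ is $F$-thick once its dimension exceeds an explicit bound, and that a general hypersurface of degree $d$ and dimension at least $2d-3$ is $F$-thick for large $p$. In particular, an $F$-thick variety need not be stably rational. The proof rests on a criterion for $F$-thickness which only asks for one locally free sheaf to be globally generated.
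\end{abstract}

\maketitle

\section{Introduction}

On a projective space, Frobenius produces the entire derived category out of the structure sheaf. Indeed, for $e\gg0$, the sheaves $\sO,\sO(-1),\ldots,\sO(-n)$ are direct summands of $F^e_*\sO_{\bP^n}$, and they generate $\Db(\bP^n)$ by Beilinson's theorem. Following Ballard, Iyengar, Lank, Mukhopadhyay, and Pollitz \cite{BILMP}, a variety $X$ in characteristic $p>0$ is said to be \emph{$F$-thick} if $F^e_*\sO_X$ is a classical generator of $\Db(X)$ for some $e$. That is, every bounded complex of coherent sheaves can be built from $F^e_*\sO_X$ by shifts, cones, and direct summands.

Locally, there is no obstruction: it is proved in \cite{BILMP} that all affine varieties are $F$-thick. Globally, the condition is very restrictive. For instance, the same work shows that $\bP^1$ is the only $F$-thick smooth projective curve, and it leaves open which projective varieties are $F$-thick in higher dimensions.

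The known examples include smooth projective toric varieties \cite{Bondal,HHL}, quadrics \cite{Langer,Achinger}, flag varieties in large characteristic \cite{BMR}, and the quintic del Pezzo surface \cite{Hara}. These are all rational, and they are treated either by identifying the direct summands of $F^e_*\sO_X$ or by means of a group action. Neither tool is available for a cubic threefold. Moreover, Mallory \cite{Mallory} showed that the stronger property of $F^e_*\sO_X$ being tilting fails for many Fano surfaces and threefolds. Thus, the following two cases of the problem suggest themselves.

\begin{question}\label{que.CI}
Can a smooth hypersurface of degree $d\geq3$ and large dimension be $F$-thick? What about complete intersections?
\end{question}

\begin{question}\label{que.Rational}
Is every $F$-thick smooth projective variety rational, or at least stably rational?
\end{question}

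We answer the first question affirmatively and the second one negatively. Fix integers $d_1,\ldots,d_c\geq2$, and set $D\coloneqq d_1+\cdots+d_c$ and $\delta\coloneqq\max_jd_j$. Let us call an integer $s$ \emph{admissible} if at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $s\geq d_1^2+\cdots+d_c^2$;
\item $s\geq2D-1$, $p>\delta$, and $p-1>(2D-1)(\delta-2)$.
\end{enumerate}

\begin{mainthm}[Theorems \ref{thm.General} and \ref{thm.Every}]
Consider smooth complete intersections of multidegree $(d_1,\ldots,d_c)$ in $\bP^{N-1}$ over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}[label=(\arabic*)]
\item If $N$ is admissible, then a general one is $F$-thick.
\item If $p>\delta$ and
\[
N\geq c+\sum_{j=1}^c\binom{s+d_j-2}{d_j-1}
\]
for some admissible $s$, then all of them are $F$-thick.
\end{enumerate}
\end{mainthm}

For example, if $p\geq7$, a general cubic hypersurface of dimension at least $3$ is $F$-thick, and so is every smooth cubic hypersurface of dimension at least $14$. Condition (a) puts no restriction on $p$. Together with Schreieder's theorem \cite{Schreieder}, it provides $F$-thick varieties that are not stably rational in every odd characteristic; see Corollary \ref{cor.Irrational}. We also deduce that every smooth projective variety of fixed degree less than $p$ is $F$-thick as soon as its dimension is large enough; see Corollary \ref{cor.Degree}.

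We never decompose $F^e_*\sO_X$. Instead, we prove that a smooth projective variety $X$ is $F$-thick whenever
\[
F^e_*\bigl(\omega_X^{1-p^e}\otimes\sA^{-1}\bigr)
\]
is globally generated for a single $e\geq1$ and a single ample invertible sheaf $\sA$ (Theorem \ref{thm.Criterion}). Global generation of such sheaves amounts to the separation of Frobenius jets introduced by Musta\c{t}\u{a} and Schwede \cite{MS}. The untwisted sheaf $F^e_*\omega_X^{1-p^e}$ was studied by Carvajal-Rojas and Patakfalvi \cite{CRP}, and we use their observation that its global generation forces $X$ to be $F$-split.

Let us be clear that we do not classify the $F$-thick Fano complete intersections. Those of small index lie outside the reach of our criterion; see \S\ref{sec.Further}.

\subsection*{Outline}
Section \ref{sec.Generalities} collects the facts we need about generators and duality. In Section \ref{sec.Criterion}, we prove the criterion and restate it for complete intersections as a lower bound on the degree of an annihilator in a truncated polynomial ring. This degree is estimated for two families of forms in Section \ref{sec.Examples}. Section \ref{sec.Main} passes from those examples to general complete intersections by semicontinuity, and to all smooth ones by taking linear sections.

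\begin{convention}
We work over an algebraically closed field $k$ of characteristic $p>0$. Varieties are integral. We write $F$ for the absolute Frobenius morphism, $q\coloneqq p^e$, and $\m^{[q]}$ for the ideal generated by the $q$-th powers of the elements of an ideal $\m$. We denote by $\Db(X)$ the bounded derived category of coherent sheaves and by $\Dqc(X)$ the unbounded derived category of quasi-coherent sheaves. A property holds for a \emph{general} complete intersection if it holds on a nonempty Zariski open subset of the space of defining equations.
\end{convention}

\section{Generalities on Generators and Frobenius Traces}\label{sec.Generalities}

In this section and the next, $X$ is a smooth projective variety of dimension $n\geq1$. Given $G\in\Db(X)$, we let $\thick(G)$ be the smallest triangulated subcategory of $\Db(X)$ that contains $G$ and is closed under direct summands. We say that $G$ is a \emph{generator} if $\thick(G)=\Db(X)$. We use two standard facts.
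\begin{enumerate}[label=(G\arabic*)]
\item An object $G\in\Db(X)$ is a generator if and only if the only $E\in\Dqc(X)$ with $\RHom(G,E)=0$ is $E=0$ \cite[Theorems 2.1.2 and 3.1.1]{BVdB}.
\item If $\sO_X(1)$ is very ample, then $\bigoplus_{j=0}^n\sO_X(j)$ is a generator \cite[Theorem 4]{Orlov}.
\end{enumerate}

Since $X$ is smooth, $F$ is finite and faithfully flat. Consider the exact functor
\[
\Phi(\sV)\coloneqq F_*\bigl(\sV\otimes\omega_X^{1-p}\bigr)
\]
on coherent sheaves. For an invertible sheaf $\mathcal{L}$, the projection formula gives
\begin{equation}\label{eqn.Projection}
\Phi^e(\sV)\cong F^e_*\bigl(\sV\otimes\omega_X^{1-q}\bigr),\qquad
\Phi^e(\sV\otimes\mathcal{L}^q)\cong\Phi^e(\sV)\otimes\mathcal{L}.
\end{equation}
If $\sV$ is locally free, then so is $\Phi^e(\sV)$, and duality for the finite flat morphism $F^e$ reads
\begin{equation}\label{eqn.Duality}
\Phi^e(\sV)^\vee\cong F^e_*(\sV^\vee).
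\end{equation}
In particular, $\sW_e\coloneqq\Phi^e(\sO_X)$ is the dual of $F^e_*\sO_X$. Note that $\Phi^a(\sW_e)\cong\sW_{a+e}$. The dual of the locally split inclusion $\sO_X\to F^e_*\sO_X$ is the \emph{Frobenius trace} $\tau^e\colon\sW_e\to\sO_X$, which is therefore surjective.

\begin{lemma}\label{lem.Generators}
Let $\sG$ be a locally free sheaf that is a generator. Then $\sG^\vee$ and $\Phi^e(\sG)$ are generators for all $e\geq0$.
\end{lemma}
\begin{proof}
The claim about $\sG^\vee$ holds because derived duality is an anti-equivalence of $\Db(X)$. For $E\in\Dqc(X)$, we obtain from \eqref{eqn.Duality} and the projection formula that
\[
\RHom\bigl(\Phi^e(\sG),E\bigr)\cong R\Gamma\bigl(X,F^e_*(\sG^\vee)\otimes E\bigr)\cong R\Gamma\bigl(X,\sG^\vee\otimes F^{e,*}E\bigr)\cong\RHom(\sG,F^{e,*}E).
\]
If this vanishes, then $F^{e,*}E=0$ by (G1), and so $E=0$ by faithful flatness. We conclude by using (G1) once more.
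\end{proof}

The first half of the following proof is the argument of \cite[\S5.1]{CRP}.

\begin{lemma}\label{lem.Split}
Suppose that $\sW_e$ is globally generated for some $e\geq1$. Then $X$ is $F$-split, and $\sW_a$ is a direct summand of $\sW_b$ whenever $0\leq a\leq b$.
\end{lemma}
\begin{proof}
As $\tau^e$ is surjective, it cannot vanish on all global sections of $\sW_e$. Hence, some global section is mapped to $1\in H^0(X,\sO_X)=k$, which splits $\tau^e$. Dually, $\sO_X\to F^e_*\sO_X$ splits. This map factors through $\sO_X\to F_*\sO_X$, which then splits too. Thus, $\sO_X$ is a direct summand of $\sW_1$. Applying $\Phi^a$ shows that $\sW_a$ is a direct summand of $\sW_{a+1}$.
\end{proof}

\section{A Positivity Criterion for \texorpdfstring{$F$}{F}-Thickness}\label{sec.Criterion}

\subsection{Global generation}
We first show that one instance of global generation propagates to all coherent sheaves.

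\begin{lemma}\label{lem.Propagation}
Suppose that $\Phi^e(\sA^{-1})$ is globally generated for some $e\geq1$ and some ample invertible sheaf $\sA$. Then, for every coherent sheaf $\sV$, the sheaf $\Phi^{ej}(\sV)$ is globally generated for all $j\gg0$.
\end{lemma}
\begin{proof}
Set $m_0\coloneqq0$ and $m_{j+1}\coloneqq1+qm_j$. By \eqref{eqn.Projection},
\[
\Phi^e(\sA^{-m_{j+1}})\cong\Phi^e(\sA^{-1})\otimes\sA^{-m_j},
\]
and this is a quotient of a finite direct sum of copies of $\sA^{-m_j}$. Since $\Phi$ is exact, $\Phi^{e(j+1)}(\sA^{-m_{j+1}})$ is a quotient of a finite direct sum of copies of $\Phi^{ej}(\sA^{-m_j})$. By induction, $\Phi^{ej}(\sA^{-m_j})$ is globally generated for every $j\geq0$.

Now, $m_j\to\infty$ and $\sA$ is ample. So, for $j\gg0$, the sheaf $\sV$ is a quotient of a finite direct sum of copies of $\sA^{-m_j}$. It remains to apply $\Phi^{ej}$ to this surjection.
\end{proof}

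Next, we resolve a sheaf by its global sections. The syzygies that appear need not be globally generated, but this can be repaired at each step by applying a power of $\Phi$ to the entire resolution. The only effect on the terms already constructed is to replace each $\sW_a$ by some $\sW_b$.

\begin{theorem}\label{thm.Criterion}
Let $X$ be a smooth projective variety. Suppose that $F^e_*(\omega_X^{1-q}\otimes\sA^{-1})$ is globally generated for some $e\geq1$ and some ample invertible sheaf $\sA$. Then $F^b_*\sO_X$ is a generator of $\Db(X)$ for all $b\gg0$.
\end{theorem}
\begin{proof}
Let $\sG$ be a locally free generator, which exists by (G2). We claim that, for every $r\geq0$, there are an integer $a\geq0$ and an exact sequence of coherent sheaves
\begin{equation}\label{eqn.Resolution}
0\to\sK\to\sP_r\to\cdots\to\sP_0\to\Phi^a(\sG)\to0
\end{equation}
in which each $\sP_t$ is a finite direct sum of copies of some $\sW_{a_t}$.

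For $r=0$, use Lemma \ref{lem.Propagation} to choose $a$ such that $\Phi^a(\sG)$ is globally generated, and let $\sP_0$ be a sum of copies of $\sW_0=\sO_X$. Suppose now that \eqref{eqn.Resolution} is given. By the same lemma, $\Phi^{a'}(\sK)$ is globally generated for some $a'$. Applying $\Phi^{a'}$ to \eqref{eqn.Resolution} gives an exact sequence of the same form, with $a$ and each $a_t$ increased by $a'$. Splicing it with a surjection from a sum of copies of $\sO_X$ onto $\Phi^{a'}(\sK)$ proves the claim for $r+1$.

Take $r=n$, and let $P$ be the complex $\sP_n\to\cdots\to\sP_0$ with $\sP_0$ in degree zero. There is a distinguished triangle
\[
\sK[n]\to P\to\Phi^a(\sG)\to\sK[n+1].
\]
Its last arrow lies in
\[
\Ext^{n+1}_X\bigl(\Phi^a(\sG),\sK\bigr)=H^{n+1}\bigl(X,\Phi^a(\sG)^\vee\otimes\sK\bigr)=0.
\]
Therefore, $\Phi^a(\sG)$ is a direct summand of $P$ in $\Db(X)$.

By Lemma \ref{lem.Propagation} applied to $\sO_X$, the hypothesis of Lemma \ref{lem.Split} is satisfied. Hence, for $b\geq\max_ta_t$, every $\sP_t$ belongs to $\thick(\sW_b)$. It follows that $P$ and $\Phi^a(\sG)$ belong to $\thick(\sW_b)$ as well. By Lemma \ref{lem.Generators}, $\Phi^a(\sG)$ is a generator. Thus, $\sW_b$ is a generator, and so is its dual $F^b_*\sO_X$.
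\end{proof}

\begin{remark}
Splitting a sheaf off a sufficiently long partial resolution is a standard way to produce generators; compare the proof of \cite[Theorem 4]{Orlov}.
\end{remark}

\subsection{Homogeneous coordinate rings}
The hypothesis of Theorem \ref{thm.Criterion} follows from a containment of ideals.

\begin{corollary}\label{cor.Graded}
Let $R$ be a standard graded $k$-algebra with irrelevant ideal $\m$ such that $X=\Proj R$ is a smooth variety with $\omega_X\cong\sO_X(-i)$, where $i\geq1$. If
\[
\m^{(i+1)(q-1)}\subset\m^{[q]}
\]
for some $q=p^e>1$, then $X$ is $F$-thick.
\end{corollary}
\begin{proof}
Set $m\coloneqq i(q-1)-1$, so that $\omega_X^{1-q}(-1)\cong\sO_X(m)$. The sheaf $F^e_*\sO_X(m)$ is associated to the finitely generated graded $R$-module
\[
M=\bigoplus_{j\in\bZ}M_j,\qquad M_j\coloneqq R_{m+jq},
\]
on which $r\in R$ acts as multiplication by $r^q$. We have
\[
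(M/\m M)_j=\bigl(R/\m^{[q]}\bigr)_{m+jq}.
\]
Since $m+q=(i+1)(q-1)$, this vanishes for all $j\geq1$. Hence, $M_{\geq0}$ is generated by $M_0$, and so $F^e_*\sO_X(m)$ is globally generated. Theorem \ref{thm.Criterion} now applies with $\sA=\sO_X(1)$.
\end{proof}

We only need the case $q=p$. Consider the truncated polynomial ring
\[
A\coloneqq k[x_1,\ldots,x_N]/(x_1^p,\ldots,x_N^p).
\]
The ideal $(x_1^p,\ldots,x_N^p)$ is invariant under linear changes of coordinates. The ring $A$ is artinian and Gorenstein with socle in degree $N(p-1)$, so multiplication gives perfect pairings $A_j\times A_{N(p-1)-j}\to k$. For a tuple $\ff=(f_1,\ldots,f_c)$ of forms of positive degrees, some of which may be zero, we define
\begin{equation}\label{eqn.Beta}
\begin{aligned}
\beta(\ff)&\coloneqq\min\{j\mid(0:_A\ff)_j\neq0\}\\
&\phantom{:}=N(p-1)-\max\{j\mid(A/\ff A)_j\neq0\}.
\end{aligned}
\end{equation}
The two expressions agree because $(0:_A\ff)$ is the orthogonal complement of $\ff A$. For a single form, this invariant and this duality appear in the work of Buchweitz and Chen on Hilbert--Kunz functions \cite[\S2]{BC}.

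\begin{corollary}\label{cor.Beta}
Let $X\subset\bP^{N-1}$ be a smooth complete intersection of positive dimension, cut out by forms $\ff$ whose degrees add up to $D<N$. If
\begin{equation}\label{eqn.Key}
\beta(\ff)>(D-1)(p-1),
\end{equation}
then $X$ is $F$-thick.
\end{corollary}
\begin{proof}
By adjunction, $\omega_X\cong\sO_X(-i)$ with $i=N-D$. By \eqref{eqn.Beta}, the inequality \eqref{eqn.Key} says that $A/\ff A$ vanishes in all degrees $\geq(N-D+1)(p-1)=(i+1)(p-1)$. This is the hypothesis of Corollary \ref{cor.Graded} for $R=k[x_1,\ldots,x_N]/(\ff)$ and $q=p$.
\end{proof}

\begin{lemma}\label{lem.BetaProperties}
The invariant $\beta$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Fix the number of variables, the degrees of the forms, and an integer $b$. Then the condition $\beta(\ff)>b$ is Zariski open.
\item If $L\subset k^N$ is a linear subspace, then $\beta(\ff)\geq\beta(\ff|_L)$.
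\item If $\ff$ and $\mathbf{g}$ are tuples of forms in two disjoint sets of variables, then $\beta(\ff,\mathbf{g})=\beta(\ff)+\beta(\mathbf{g})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the condition says that the linear map $A_{\leq b}\to A^{\oplus c}$ given by multiplication by $\ff$ is injective. The entries of this map depend linearly on $\ff$.

For (ii), we may assume that $L$ is defined by $x_{s+1}=\cdots=x_N=0$. Let $A_L$ be the truncated polynomial ring in $x_1,\ldots,x_s$. By the graded Nakayama lemma, homogeneous lifts of a basis of $A_L/(\ff|_L)$ generate $A/\ff A$ as a module over $k[x_{s+1},\ldots,x_N]/(x_{s+1}^p,\ldots,x_N^p)$. Hence, the top degree of $A/\ff A$ exceeds that of $A_L/(\ff|_L)$ by at most $(N-s)(p-1)$. Now use \eqref{eqn.Beta}.

For (iii), the quotient by $(\ff,\mathbf{g})$ is the tensor product of the two separate quotients, so top degrees add.
\end{proof}

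\section{Examples}\label{sec.Examples}

The purpose of this section is to exhibit forms with large $\beta$. They are sums of simpler forms in separate variables, and we study them through Jordan blocks, as Han and Monsky did for diagonal hypersurfaces \cite{HM}. It does not matter here whether they define smooth varieties.

Let $g$ be a form of degree $d\geq1$. A \emph{Jordan block} for $g$ is a subspace of $A$ with a basis $u,gu,\ldots,g^{\ell-1}u$, where $u$ is homogeneous and $g^\ell u=0$. Its length satisfies $\ell\leq p$ because $g^p=0$ in $A$. Its \emph{center} is the average of its lowest and highest degrees:
\[
\deg u+\frac{d(\ell-1)}{2}.
\]

We need the following facts about the algebraic group $\SL_2$ over $k$; see \cite[II.E]{Jantzen}. Let $E$ be the raising operator in its Lie algebra.
\begin{enumerate}[label=(T\arabic*)]
\item Tensor products of tilting modules are tilting, and every tilting module is a direct sum of the indecomposable ones $T(a)$, where $a\geq0$.
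\item For $a\leq p-1$, the module $T(a)$ is the $a$-th symmetric power of the standard representation. Its weights are $-a,-a+2,\ldots,a$, and $E$ acts on it with a single Jordan block.
\item For $a\geq p-1$, the module $T(a)$ is projective over the first Frobenius kernel. In particular, it is free over $k[E]/(E^p)$.
\end{enumerate}

\begin{proposition}\label{pro.Sums}
Let $g_1,\ldots,g_r$ be forms of the same degree $d$ in pairwise disjoint sets of variables, with corresponding truncated polynomial rings $A^{(1)},\ldots,A^{(r)}$. Suppose that each $A^{(t)}$ is a direct sum of Jordan blocks for $g_t$ whose centers are at least $\gamma$. Then
\[
\beta(g_1+\cdots+g_r)\geq\min\{d(p-1),\,r\gamma\}.
\]
\end{proposition}
\begin{proof}
Set $g\coloneqq g_1+\cdots+g_r$. The ring $A^{(1)}\otimes\cdots\otimes A^{(r)}$ is a direct sum of graded $g$-stable subspaces $J=J_1\otimes\cdots\otimes J_r$, where $J_t$ is a Jordan block for $g_t$ of some length $\ell_t\leq p$. It suffices to bound from below the degrees of the homogeneous elements of $J$ that are annihilated by $g$.

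By (T2), we may identify $J_t$ with $T(\ell_t-1)$ in such a way that $g_t$ acts as $E$ and the homogeneous basis consists of weight vectors. Then $J$ is a tilting module on which $g$ acts as $E$. If $\Gamma\geq r\gamma$ is the sum of the centers of the $J_t$, then the weight space of weight $w$ in $J$ is its homogeneous component of degree $\Gamma+dw/2$.

Use (T1) to write $J$ as a direct sum of modules $T(a)$. Each summand is a sum of weight spaces, and so is graded. If $a\leq p-2$, the kernel of $E$ on $T(a)$ has weight $a\geq0$, and therefore it lies in degree at least $\Gamma$. If $a\geq p-1$, then (T3) shows that this kernel equals $E^{p-1}T(a)\subset g^{p-1}J$, which lies in degrees at least $d(p-1)$.
\end{proof}

\subsection{Sums of squarefree monomials}
Our first example works in every characteristic.

\begin{lemma}\label{lem.Monomials}
Let $d\geq2$, and consider the form $g=\sum_{t=1}^dx_{t,1}x_{t,2}\cdots x_{t,d}$ in $d^2$ variables. Then $\beta(g)\geq d(p-1)$.
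\end{lemma}
\begin{proof}
The monomial basis of $k[x_1,\ldots,x_d]/(x_1^p,\ldots,x_d^p)$ splits into Jordan blocks for $x_1\cdots x_d$. They start at the monomials $u$ that are not divisible by $x_1\cdots x_d$. If $a$ is the largest exponent in $u$, the corresponding block has length $p-a$ and center
\[
\deg u+\frac{d(p-1-a)}{2}\geq a+(p-1-a)=p-1.
\]
Apply Proposition \ref{pro.Sums} with $r=d$ and $\gamma=p-1$.
\end{proof}

\subsection{Fermat forms}
Far fewer variables suffice when $p$ is large.

\begin{lemma}\label{lem.Fermat}
Let $2\leq d<p$ and $1\leq r\leq2d$. Then
\[
\beta(x_1^d+\cdots+x_r^d)\geq\frac{r(p-d+1)}{2}.
\]
\end{lemma}
\begin{proof}
The ring $k[x]/(x^p)$ splits into Jordan blocks for $x^d$, one for each $0\leq a\leq d-1$. The block starting at $x^a$ ends at $x^{a'}$, where $a'$ is the largest integer less than $p$ that is congruent to $a$ modulo $d$. Thus, $a'\geq p-d$. If $a=0$, this inequality is strict because $d\nmid p$. In all cases, the center $(a+a')/2$ is at least $(p-d+1)/2$. Since $r(p-d+1)/2\leq d(p-1)$, the result follows from Proposition \ref{pro.Sums}.
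\end{proof}

\begin{corollary}\label{cor.Fermat}
Let $d\geq2$, and suppose that $p>d$ and $p-1>(2d-1)(d-2)$. Then the Fermat hypersurface of degree $d$ is $F$-thick in every dimension $n\geq2d-3$.
\end{corollary}
\begin{proof}
The hypersurface is smooth as $p\nmid d$. Its equation $f$ involves $n+2\geq2d-1$ variables. By Lemma \ref{lem.BetaProperties}(ii) and Lemma \ref{lem.Fermat},
\[
2\beta(f)\geq(2d-1)(p-d+1)=2(d-1)(p-1)+(p-1)-(2d-1)(d-2).
\]
Hence, $\beta(f)>(d-1)(p-1)$, and Corollary \ref{cor.Beta} applies.
\end{proof}

\section{On the \texorpdfstring{$F$}{F}-Thickness of Complete Intersections}\label{sec.Main}

The following notation is in force for the rest of the paper.

\begin{setup}\label{setup}
Fix $c\geq1$ and $d_1,\ldots,d_c\geq2$, with sum $D$ and maximum $\delta$. Admissible integers are defined by conditions (a) and (b) of the introduction. For $s\geq1$, we set
\[
H_s\coloneqq\bigoplus_{j=1}^ck[t_1,\ldots,t_s]_{d_j},\qquad
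U_s\coloneqq\{\ff\in H_s\mid\beta(\ff)>(D-1)(p-1)\}.
\]
By Lemma \ref{lem.BetaProperties}(i), $U_s$ is an open subset of the affine space $H_s$.
\end{setup}

\subsection{General complete intersections}

\begin{proposition}\label{pro.Nonempty}
If $s$ is admissible, then $U_s\neq\emptyset$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem.BetaProperties}(ii), adding unused variables does not decrease $\beta$. So we may assume that $s=\sum_jd_j^2$ in case (a), and that $s=2D-1$ in case (b).

In case (a), let $f_j$ be the form of degree $d_j$ from Lemma \ref{lem.Monomials}, using disjoint sets of variables for different $j$. By Lemma \ref{lem.BetaProperties}(iii), $\beta(\ff)\geq D(p-1)$.

In case (b), let $f_1$ be the Fermat form of degree $d_1$ in $2d_1-1$ variables. For $j\geq2$, let $f_j$ be the Fermat form of degree $d_j$ in $2d_j$ new variables. By Lemma \ref{lem.Fermat} and Lemma \ref{lem.BetaProperties}(iii),
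\begin{align*}
2\beta(\ff)&\geq(2D-1)(p-\delta+1)\\
&=2(D-1)(p-1)+(p-1)-(2D-1)(\delta-2)>2(D-1)(p-1).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm.General}
In Setup \ref{setup}, suppose that $N$ is admissible. Then a general complete intersection of multidegree $(d_1,\ldots,d_c)$ in $\bP^{N-1}$ is $F$-thick.
\end{theorem}
\begin{proof}
Both (a) and (b) imply that $N\geq2D-1$. Since $D\geq2c\geq2$, we get $N>D$ and $N-1-c\geq1$. By Bertini's theorem, the tuples defining smooth complete intersections form a nonempty open subset of $H_N$. It meets $U_N$ by Proposition \ref{pro.Nonempty}, and Corollary \ref{cor.Beta} applies to every point of the intersection.
\end{proof}

\subsection{Arbitrary smooth complete intersections}
In view of Lemma \ref{lem.BetaProperties}(ii), it is enough to find one good linear section. We show that the linear sections of a smooth complete intersection of large dimension are as general as they can be. Statements of this kind are well known; see \cite{HMP,KZ}. We include a proof, which is a dimension count in the manner of Birch \cite{Birch}, in order to obtain an explicit bound in our setting.

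\begin{proposition}\label{pro.Sections}
Suppose that $p>\delta$. Let $V=k^N$, and let $\ff\in H_N$ define a smooth complete intersection in $\bP^{N-1}$. If
\begin{equation}\label{eqn.Bound}
N-c\geq\sum_{j=1}^c\binom{s+d_j-2}{d_j-1},
\end{equation}
then the morphism
\[
\rho\colon V^s\to H_s,\qquad v=(v_1,\ldots,v_s)\mapsto\bigl(f_j(t_1v_1+\cdots+t_sv_s)\bigr)_j
\]
is dominant.
\end{proposition}
\begin{proof}
Write $t\cdot v\coloneqq\sum_at_av_a$ and $H'\coloneqq\bigoplus_jk[t_1,\ldots,t_s]_{d_j-1}$. The right-hand side of \eqref{eqn.Bound} is $\dim H'$. For $v\in V^s$, define a linear map
\[
\theta_v\colon V\to H',\qquad w\mapsto\bigl((\partial_wf_j)(t\cdot v)\bigr)_j,
\]
where $\partial_w$ is the derivative in the direction $w$. The differential of $\rho$ at $v$ sends $(w_1,\ldots,w_s)$ to $\sum_at_a\theta_v(w_a)$. If $\theta_v$ is surjective, then so is this differential. In that case, $\rho$ is smooth at $v$ and hence dominant. It thus suffices to find one $v$ for which $\theta_v$ is surjective.

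Let $\lambda=(\lambda_j)_j$ be a nonzero linear functional on $H'$, and set
\[
Z_\lambda\coloneqq\Bigl\{v\in V^s\Bigm|\sum_j\lambda_j\bigl((\partial_wf_j)(t\cdot v)\bigr)=0\text{ for all }w\in V\Bigr\}.
\]
We claim that $\dim Z_\lambda\leq Ns-N+c$.

The $j$-th term in these equations is homogeneous of degree $d_j-1$ in $v$. Let $d$ be the largest $d_j$ such that $\lambda_j\neq0$. Let $Z'_\lambda\subset V^s$ be the cone defined by keeping only the terms with $d_j=d$. The points at infinity of $Z_\lambda$ lie in the projectivization of $Z'_\lambda$, so $\dim Z_\lambda\leq\dim Z'_\lambda$.

Since $p>d$, the $(d-1)$-th powers of linear forms span $k[t_1,\ldots,t_s]_{d-1}$. We may therefore choose a linear form $\ell=\sum_ab_at_a$ such that the scalars $\mu_j\coloneqq\lambda_j(\ell^{d-1})$, for $d_j=d$, are not all zero. Consider the $N$-dimensional subspace
\[
\Delta\coloneqq\{(b_1u,\ldots,b_su)\mid u\in V\}\subset V^s.
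\]
On $\Delta$ we have $t\cdot v=\ell u$. Hence, $Z'_\lambda\cap\Delta$ is identified with the cone
\[
C\coloneqq\Bigl\{u\in V\Bigm|\sum_{j\colon d_j=d}\mu_j\,\mathrm{d}f_j(u)=0\Bigr\}.
\]
By smoothness, $\mathrm{d}f_1,\ldots,\mathrm{d}f_c$ are linearly independent at every nonzero common zero of $\ff$. Thus, $C\cap\{f_1=\cdots=f_c=0\}=\{0\}$, and so $\dim C\leq c$. Every irreducible component of the cone $Z'_\lambda$ meets $\Delta$ at the origin. It follows that
\[
\dim Z'_\lambda\leq\dim(Z'_\lambda\cap\Delta)+(Ns-N)\leq Ns-N+c,
\]
which proves the claim.

The incidence variety of pairs $([\lambda],v)$ with $v\in Z_\lambda$ then has dimension at most
\[
(\dim H'-1)+Ns-N+c,
\]
and this is less than $Ns$ by \eqref{eqn.Bound}. So some $v\in V^s$ lies in no $Z_\lambda$, which means that $\theta_v$ is surjective.
\end{proof}

\begin{theorem}\label{thm.Every}
In Setup \ref{setup}, suppose that $p>\delta$ and that \eqref{eqn.Bound} holds for some admissible $s$. Then every smooth complete intersection of multidegree $(d_1,\ldots,d_c)$ in $\bP^{N-1}$ is $F$-thick.
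\end{theorem}
\begin{proof}
Let $\ff$ be the defining forms. Each binomial coefficient in \eqref{eqn.Bound} is at least $s$, so $N>s\geq2D-1$. In particular, $N>D$ and the complete intersection has positive dimension.

By Propositions \ref{pro.Nonempty} and \ref{pro.Sections}, $\rho^{-1}(U_s)$ is a nonempty open subset of $V^s$. It therefore contains a tuple of linearly independent vectors. Let $L\subset V$ be their span. By Lemma \ref{lem.BetaProperties}(ii),
\[
\beta(\ff)\geq\beta(\ff|_L)>(D-1)(p-1).
\]
We conclude by Corollary \ref{cor.Beta}.
\end{proof}

\subsection{Consequences}
We can now answer Question \ref{que.Rational}.

\begin{corollary}\label{cor.Irrational}
If $p\geq7$, the Fermat cubic threefold is $F$-thick and not rational. If $k$ is uncountable and $p\neq2$, a very general hypersurface of degree $8$ in $\bP^{63}$ is $F$-thick and not stably rational.
\end{corollary}
\begin{proof}
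The Fermat cubic threefold is $F$-thick by Corollary \ref{cor.Fermat}. By Murre's theorem \cite{Murre}, no smooth cubic threefold in characteristic different from $2$ is rational.

A general octic in $\bP^{63}$ is $F$-thick by Theorem \ref{thm.General}, since $N=64$ satisfies (a). By \cite[Corollary 1.2]{Schreieder}, over an uncountable field of characteristic different from $2$, a very general hypersurface of dimension $n\geq3$ and degree at least $\log_2n+2$ is not stably rational. Here $n=62$ and $8>\log_262+2$.
\end{proof}

In large dimension, there is no need to assume that $X$ is a complete intersection.

\begin{corollary}\label{cor.Degree}
For every $m\geq1$ there is an integer $n(m)$ with the following property. If $p>m$, every smooth projective variety $X\subset\bP^r$ of degree $m$ and dimension at least $n(m)$ is $F$-thick.
\end{corollary}
\begin{proof}
Replacing $\bP^r$ by the linear span of $X$, we may assume that $X$ is nondegenerate, so that its codimension is less than $m$. Erman, Sam, and Snowden \cite{ESS} proved that a smooth subvariety of given degree and codimension is a complete intersection once its dimension exceeds a bound that depends only on those two numbers, and not on the field. Hence, for large dimension, $X$ is either a projective space or a complete intersection with all $d_j\geq2$ and $d_1\cdots d_c=m$. Projective spaces are $F$-thick. In the second case, there are finitely many possible multidegrees, and all of them have $\delta\leq m<p$. Theorem \ref{thm.Every} with $s=\sum_jd_j^2$ finishes the proof.
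\end{proof}

\subsection{Further remarks}\label{sec.Further}
We close by describing the limits of the method.

\begin{remark}[Sharpness of the numerical condition]
For hypersurfaces, the bound $N\geq2d-1$ is the best one that Corollary \ref{cor.Beta} can give. Indeed, for $N\geq2$, the Hilbert function of $A$ decreases strictly from degree $j=\lceil N(p-1)/2\rceil$ until it reaches zero. So no form $f$ of positive degree acts injectively on $A_j$, and $\beta(f)\leq j$. If $N\leq2d-2$, this is incompatible with \eqref{eqn.Key}.
\end{remark}

\begin{remark}[A volume constraint]
Under the hypothesis of Theorem \ref{thm.Criterion}, Lemma \ref{lem.Propagation} shows that $\sW_e$ is globally generated for infinitely many $e$. Comparing the number of sections with the rank gives $h^0(X,\omega_X^{1-q})\geq q^n$ for those $e$, whence $\vol(-K_X)\geq n!$. Thus, the criterion cannot apply to a quartic threefold or to a del Pezzo surface of degree $1$, for instance.
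\end{remark}

Neither remark shows that $F$-thickness fails, so the following remains open.

\begin{question}
Let $p\gg0$. For which $d$ with $(N+1)/2<d<N$ is a general hypersurface of degree $d$ in $\bP^{N-1}$ $F$-thick? If $2\leq d\leq(N+1)/2$, is every smooth one $F$-thick?
\end{question}

\end{document}
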